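\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{convention}[equation]{Convention}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Multicat}{\mathsf{Multicat}}
\newcommand{\permcatsu}{\mathsf{PermCat}^{\mathsf{su}}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bige}{\mathbf{E}}
\newcommand{\bigf}{\mathbf{F}}
\newcommand{\bigw}{\mathbf{W}}
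\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\cn}{\colon}

\title[Algebras in Multicategories and Permutative Categories]{A Short Proof of the Homotopy Equivalence Between Algebras in Multicategories and Permutative Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary: 18M65; Secondary: 55P42, 18M05}
\keywords{multicategory, permutative category, strong monad, comma category, operad algebra}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Johnson and Yau that non-symmetric algebras in multicategories and in permutative categories have equivalent homotopy theories. Multifunctoriality of the free permutative category is deduced from its universal property in one variable, and the remaining comparison is supplied by a comma category. Ring categories are a special case.
\end{abstract}

\maketitle

\tableofcontents

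\section{Introduction}\label{sec:intro}

A permutative category $\sC$ has an endomorphism multicategory $\bige\sC$, and a multicategory $\sM$ generates a free permutative category $\bigf\sM$. The first construction is a $\Cat$-multifunctor
\[
\bige\cn \permcatsu \longrightarrow \Multicat,
\]
from small permutative categories and multilinear functors to small multicategories with the Boardman-Vogt tensor product. Johnson and Yau make the second construction a non-symmetric $\Cat$-multifunctor and prove the following result.

\begin{theorem}[{\cite[Theorem~1.1]{jy-alg}}]\label{theorem:main}
For each small non-symmetric $\Cat$-multicategory $\cO$, the functors
\[
\bigf^\cO \cn \big(\Multicat^\cO,\cS\big) \rightleftarrows \big((\permcatsu)^\cO,\cS\big) \cn \bige^\cO
\]
between categories of non-symmetric $\cO$-algebras are equivalences of homotopy theories. On both sides, $\cS$ consists of the componentwise stable equivalences.
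\end{theorem}

In this article we give a shorter proof, which includes the multifunctoriality of $\bigf$. It has two steps.
\begin{enumerate}
\item Multifunctors into a permutative category can be added pointwise. Hence the universal property of $\eta\cn\sM\to\bige\bigf\sM$ still holds in the presence of other variables. We define $\bigf H$ by extending $\eta H$ one variable at a time. Then $\bigf$ preserves composition by uniqueness, and $\eta$ is multinatural by definition.
\item The comma category of $\eta\cn\sC\to\bigf\bige\sC$ projects strictly onto both $\sC$ and $\bigf\bige\sC$. Its universal property makes the projections multinatural, and they are homotopy equivalences on classifying spaces.
\end{enumerate}

The proof in \cite[Sections~7--10]{jy-alg} starts instead from formulas for a functor $\prod_i\bigf\sM_i\to\bigf(\bigotimes_i\sM_i)$. From the formulas it verifies functoriality, the five multilinearity axioms, 2-naturality, associativity, and multinaturality of $\eta$. The treatments of multiplicativity of $\bigf$ by Elmendorf \cite[Section~6]{elmendorf} and in the monograph \cite[Section~3.4]{jy-mackey} also start from such formulas. Step (1) replaces these verifications, and the formulas become a consequence (Proposition~\ref{prop:formulas}). To compare $\bigf\bige$ with the identity, \cite{jy-alg} adjoins a new unit object, introduces stable equivalences for functors that are not strictly unital, and relates the two homotopy theories by a theorem of \cite{gjo-extending}. Step (2) replaces all three. We use no result proved in \cite{jy-alg}, and we do not assume the non-multiplicative equivalence of \cite{jy-spectra}.

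Both devices are known in other settings. Step (1) is the mechanism of Kock's theorem that a strong monad is a lax monoidal functor \cite{kock}. Extension in one variable at a time appears in the multicategorical version due to Slattery \cite[Section~3]{slattery}, and Manco \cite[Section~3]{manco} treats free algebras for pseudo commutative 2-monads. Step (2) is the replacement of a lax morphism by a span of strict ones, as in the work of Lack \cite{lack} and Bourke \cite{bourke}. Our contribution is to show that these devices apply to $\bige\bigf$ and suffice for Theorem~\ref{theorem:main}.

\subsection*{Outline}
Sections~\ref{sec:hty} and~\ref{sec:background} contain definitions and the background that we quote. Step (1) occupies Sections~\ref{sec:extension} and~\ref{sec:F}, and step (2) is Section~\ref{sec:W}. We prove Theorem~\ref{theorem:main} in Section~\ref{sec:proof} and specialize to ring categories in Section~\ref{sec:ring}.

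\section{Homotopy Theories and Algebras}\label{sec:hty}

A \emph{relative category} is a category with a subcategory of \emph{weak equivalences} containing every object. A \emph{relative functor} preserves weak equivalences. It is an \emph{equivalence of homotopy theories} if it induces a weak equivalence of classification diagrams in the complete Segal space model structure \cite{rezk}. A natural weak equivalence induces a homotopy at each level of the classification diagram, which gives the following criterion.

\begin{proposition}[{\cite[2.9]{gjo}}]\label{prop:zigzag}
Suppose $F$ and $E$ are relative functors in opposite directions. If zigzags of natural weak equivalences join $EF$ and $FE$ to the identity functors, then both $F$ and $E$ are equivalences of homotopy theories.
\end{proposition}

We write $\ang{x_i}$ for a finite list and $\psi\circ\ang{\phi_i}$ for composition in a multicategory. In a $\Cat$-multicategory, the objects and morphisms of the multimorphism categories are called 1-cells and 2-cells. There $\circ$ also denotes whiskering, and a dot denotes vertical composition.

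\begin{definition}\label{def:algebras}
A \emph{non-symmetric $\Cat$-multifunctor} $A$ consists of an assignment on objects and functors on multimorphism categories that preserve units and composition. A \emph{$\Cat$-multinatural transformation} $t\cn A\to B$ consists of unary 1-cells $t_x\cn Ax\to Bx$ such that
\[
t\circ A\phi=B\phi\circ\ang{t}
\]
for each 1-cell or 2-cell $\phi$. Those with source $\cO$ and target $\mathcal{M}$ are the objects and morphisms of the category $\mathcal{M}^\cO$ of \emph{non-symmetric $\cO$-algebras}.
\end{definition}

By composition, a non-symmetric $\Cat$-multifunctor $A$ induces a functor $A^\cO$ on algebras, and a $\Cat$-multinatural transformation $t$ induces a natural transformation $t^\cO$.

\section{Multicategories and Permutative Categories}\label{sec:background}

In this section we review material from Elmendorf and Mandell \cite{em}. The letters $\sL,\sM,\sN$ denote small symmetric multicategories. The letters $\sC,\sD$ denote small permutative categories, with sum $\oplus$ and unit $e$.

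\subsection*{Multimaps}
We write $\phi\approx\psi$ when the inputs of two operations are indexed by the same set, possibly in different orders, and the operations are equal after the corresponding permutation.

The 1-cells $H\cn(\sM_1,\ldots,\sM_n)\to\sN$ of $\Multicat$ are the multifunctors $\bigotimes_i\sM_i\to\sN$. We call them \emph{multimaps}. Equivalently, $H$ is a multifunctor in each variable, and each pair of variables satisfies the \emph{interchange relation}
\begin{equation}\label{eq:interchange}
H(x,\psi)\circ\ang{H(\phi,y_j)}_j \approx H(\phi,y)\circ\ang{H(x_i,\psi)}_i
\end{equation}
for $\phi\cn\ang{x_i}\to x$ and $\psi\cn\ang{y_j}\to y$. Variables held at a fixed object are omitted from the notation. For $n=0$, a multimap is an object of $\sN$. The 2-cells $\theta\cn H\to K$, called \emph{transformations}, are the families of unary operations satisfying $\theta\circ H\phi=K\phi\circ\ang{\theta}$ in each variable.

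The tensor product is symmetric and closed \cite[Theorem~1.2 and Section~2]{em}. The objects of the internal hom $\Hom(\sN,\sL)$ are multifunctors. An operation $\ang{H_i}\to K$ is a family of operations $\beta_y\cn\ang{H_iy}\to Ky$ such that
\begin{equation}\label{eq:hom}
\beta_y\circ\ang{H_i\psi}_i\approx K\psi\circ\ang{\beta_{y_j}}_j
\end{equation}
for each $\psi\cn\ang{y_j}\to y$. Composition and symmetric group actions are pointwise.

\subsection*{Sum Operations}
An operation $\ang{x_i}\to y$ in $\bige\sC$ is a morphism $\bigoplus_i x_i\to y$ in $\sC$. The identity morphisms give the \emph{sum operations}
\[
s\cn\ang{x_i}\to\textstyle\bigoplus_i x_i,
\qquad\text{including the nullary one}\qquad
u\cn\ang{\,}\to e.
\]
Precomposing an operation with sum operations does not change its underlying morphism. In particular, sum operations are closed under composition.

A multifunctor $P\cn\bige\sC\to\bige\sD$ is the same as a lax symmetric monoidal functor \cite[Section~3]{em}. Its constraints $P^2$ and $P^0$ are the images of the binary and nullary sum operations. Thus $P$ is strict if and only if it preserves all sum operations.

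\begin{convention}
We omit $\bige$ when a permutative category appears where a multicategory is expected. For example, $\bigf\sC$ means $\bigf\bige\sC$.
\end{convention}

\begin{definition}
Suppose $P$ is a multimap with target $\sD$ whose $j$th variable ranges over a permutative category. We call $P$ \emph{strict}, respectively \emph{unital}, \emph{in variable $j$} if it preserves all sum operations, respectively $u$, in that variable, for all choices of objects in the other variables. We call $P$ \emph{unital} if it is so in every variable.
\end{definition}

The \emph{basepoint operations} of $\sC$ are the sum operations $(e,\ldots,e)\to e$. A multimap $(\sC_1,\ldots,\sC_n)\to\sD$ is \emph{pointed} if its value is $e$, or a basepoint operation, whenever some argument is $e$ or a basepoint operation. A transformation is \emph{pointed} if its component is $1_e$ whenever some argument is $e$. By \cite[Theorem~1.1]{em}, $\bige$ identifies multilinear functors and transformations with pointed multimaps and transformations, compatibly with composition. We use this description of $\permcatsu$ in the following form.

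\begin{lemma}\label{lem:unital}
The category $\permcatsu(\sC_1,\ldots,\sC_n;\sD)$ is identified by $\bige$ with the full subcategory of unital multimaps in $\Multicat(\sC_1,\ldots,\sC_n;\sD)$.
\end{lemma}
\begin{proof}
Pointed multimaps are unital. Conversely, suppose $P$ is unital, so its value on objects is $e$ when some argument is $e$. Let $\chi$ be its value on a basepoint operation, or on any operation while another variable is held at $e$. Then $\chi\circ\ang{u}=u$, by multifunctoriality in the first case and by interchange with $u$ in the second. So the underlying morphism of $\chi$ is $1_e$. Likewise, if $\theta$ is a transformation between unital multimaps, then naturality with respect to $u$ gives $\theta\circ u=u$ when some argument is $e$.
\end{proof}

\subsection*{The Free Permutative Category}
The objects of $\bigf\sM$ are the lists of objects of $\sM$, and the sum is concatenation. A morphism $\ang{x_j}\to\ang{y_k}$ is a pair $(f,\ang{\phi_k})$, where $f$ is a function between the index sets and $\phi_k\cn\ang{x_j}_{f(j)=k}\to y_k$ is an operation of $\sM$. The multifunctor $\eta\cn\sM\to\bigf\sM$ sends $x$ to the singleton $(x)$, and $\phi\cn\ang{x_j}\to y$ to the morphism $\ang{x_j}\to(y)$ that it determines.

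\begin{proposition}[{\cite[Theorem~4.2]{em}}]\label{prop:free}
Each multifunctor $\sM\to\sD$ extends along $\eta$ to a unique strict symmetric monoidal functor $\bigf\sM\to\sD$.
\end{proposition}

\section{Extension in One Variable}\label{sec:extension}

In this section we add parameters to Proposition~\ref{prop:free}. The tool is the familiar pointwise sum of algebras over a multicategory.

\begin{lemma}\label{lem:pointwise}
The category $\sD^\sN=\Multicat(\sN;\sD)$ is permutative under pointwise sum, and $\bige(\sD^\sN)\cong\Hom(\sN,\sD)$. The sum operations are those whose components are sum operations of $\sD$.
\end{lemma}
\begin{proof}
The $k$-fold sum $\sD^k\to\sD$ is a symmetric monoidal functor whose constraints permute summands. Composing it with $\ang{H_i}\cn\sN\to\sD^k$ gives a multifunctor $\bigoplus_iH_i$. Its value on $\psi\cn\ang{y_j}\to y$ is
\[
\textstyle\bigoplus_j\bigoplus_iH_iy_j\cong\bigoplus_i\bigoplus_jH_iy_j
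\xrightarrow{\ \bigoplus_iH_i\psi\ }\bigoplus_iH_iy.
\]
Transformations are added in the same way. By naturality of the symmetry and the coherence theorem for $\sD$, this sum is strictly associative and unital, and the pointwise symmetry is a transformation. The remaining axioms hold pointwise. By the displayed formula, a family $\beta_y\cn\bigoplus_iH_iy\to Ky$ is a transformation exactly when it satisfies \eqref{eq:hom}. So the two multicategories have the same operations, and in both the structure is pointwise.
\end{proof}

\begin{lemma}\label{lem:extension}
Suppose $1\le j\le n$. Restriction along $\eta$,
\[
\Multicat(\sM_1,\ldots,\bigf\sM_j,\ldots,\sM_n;\sD)\longrightarrow\Multicat(\sM_1,\ldots,\sM_n;\sD),
\]
is an isomorphism from the full subcategory of multimaps that are strict in variable $j$ onto the target. If $H$ is unital in a variable $i\ne j$, then so is its strict extension.
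\end{lemma}
\begin{proof}
Let $\sN=\bigotimes_{i\ne j}\sM_i$. By Lemma~\ref{lem:pointwise}, the multimaps on the right are the multifunctors $\sM_j\to\sD^\sN$. Those on the left that are strict in variable $j$ are the strict functors $\bigf\sM_j\to\sD^\sN$. Proposition~\ref{prop:free} therefore gives bijectivity on objects. A transformation is a multimap with one more variable, ranging over the category $\{0\to1\}$ regarded as a multicategory with only unary operations. So the same argument gives bijectivity on morphisms.

Suppose $H$ is unital in variable $i$, and let $P$ be its strict extension. For $X=\ang{x_l}$ in $\bigf\sM_j$, interchange of $u$ in variable $i$ with $s\cn\ang{\eta x_l}\to X$ in variable $j$ gives
\[
P(u,X)=P(e,s)\circ\ang{H(u,x_l)}_l=s\circ\ang{u}=u.\qedhere
\]
\end{proof}

\section{Multifunctoriality of the Free Construction}\label{sec:F}

\begin{definition}\label{def:normal}
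A multimap $P\cn(\bigf\sM_1,\ldots,\bigf\sM_n)\to\sD$ is \emph{normal} if
\[
P(X_1,\ldots,X_{j-1},-,\eta x_{j+1},\ldots,\eta x_n)
\]
is strict for each $j$, all lists $X_i\in\bigf\sM_i$, and all objects $x_i\in\sM_i$.
\end{definition}

\begin{proposition}\label{prop:normal}
Restriction $P\mapsto P\circ\ang{\eta}$ is an isomorphism from the full subcategory of normal multimaps onto $\Multicat(\sM_1,\ldots,\sM_n;\sD)$. Each normal multimap is a multilinear functor.
\end{proposition}
\begin{proof}
Let $P_j$ be the restriction of $P$ along $\eta$ in the variables after the $j$th, so $P_0=P\circ\ang{\eta}$ and $P_n=P$. Normality says that each $P_j$ is the strict extension of $P_{j-1}$ in variable $j$. Applying Lemma~\ref{lem:extension} for $j=1,\ldots,n$ proves the first assertion, and shows inductively that $P_j$ is unital in its first $j$ variables. So $P$ is multilinear by Lemma~\ref{lem:unital}.
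\end{proof}

\begin{definition}\label{def:F}
Suppose $H,K\cn(\sM_1,\ldots,\sM_n)\to\sN$ are multimaps and $\theta\cn H\to K$ is a transformation. Define $\bigf H$ and $\bigf\theta\cn\bigf H\to\bigf K$ as the unique normal multimap and transformation with
\begin{equation}\label{eq:eta}
\bigf H\circ\ang{\eta}=\eta\circ H
\qquad\text{and}\qquad
\bigf\theta\circ\ang{\eta}=\eta\circ\theta.
\end{equation}
\end{definition}

For $n=1$ this is the usual free functor. For $n=0$ it sends an object $y$ to $(y)$.

\begin{theorem}\label{theorem:F}
Definition~\ref{def:F} gives a non-symmetric $\Cat$-multifunctor $\bigf\cn\Multicat\to\permcatsu$, and $\eta\cn1\to\bige\bigf$ is $\Cat$-multinatural.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:normal}, $\bigf$ is a functor on each multimorphism category, with values in $\permcatsu$. It preserves units because identity functors are strict.

We claim that each composite $\bigf H\circ\ang{\bigf K_a}_a$ is normal. Choose a variable, belonging to $\bigf K_a$ say, and fix the other variables, with singletons in all the later ones. Then $\bigf K_a$ is strict in the chosen variable. For $b>a$, the value of $\bigf K_b$ is a singleton by \eqref{eq:eta}, so $\bigf H$ is strict in variable $a$. Strict functors compose, which proves the claim.

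By \eqref{eq:eta}, this composite restricts to $\eta\circ H\circ\ang{K_a}$. So it equals $\bigf(H\circ\ang{K_a})$ by uniqueness. Uniqueness applies in the same way to composites of 2-cells. Finally, \eqref{eq:eta} is the multinaturality condition for $\eta$.
\end{proof}

\subsection*{Explicit Formulas}
The formulas below are the definition of $\bigf$ in \cite[Section~7]{jy-alg}. We derive them only to confirm that our multifunctor is the same one; they are not used later. Products of index sets have the reverse lexicographic order, in which the first index varies fastest. For a multimap $P$, we write $P(\phi^1,\ldots,\phi^n)$ for $P(\phi^1\otimes\cdots\otimes\phi^n)$. This is the composite that applies $\phi^1$ in the first variable, then $\phi^2$ in the second, and so on.

\begin{proposition}\label{prop:formulas}
Suppose given morphisms $g_i=(f^i,\ang{\phi^i_k}_k)\cn X_i\to Y_i$ in $\bigf\sM_i$, with $X_i=\ang{x^i_j}_j$.
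\begin{enumerate}
\item $\bigf H(X_1,\ldots,X_n)=\ang{H(x^1_{j_1},\ldots,x^n_{j_n})}_{j_1,\ldots,j_n}$.
\item $\bigf H(g_1,\ldots,g_n)=\big(\prod_if^i,\ang{H(\phi^1_{k_1},\ldots,\phi^n_{k_n})}_{k_1,\ldots,k_n}\big)$.
\item Each linearity constraint $(\bigf H)^2_b$ is the permutation that matches entries with corresponding indices.
\item $(\bigf\theta)_{X_1,\ldots,X_n}=\big(1,\ang{\theta_{x^1_{j_1},\ldots,x^n_{j_n}}}_{j_1,\ldots,j_n}\big)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $P=\bigf H$, and write $s_X\cn\ang{\eta x_j}\to X$ for the sum operation of a list $X=\ang{x_j}$. By normality, $P(s_{X_1},\ldots,s_{X_n})$ is a composite of sum operations, hence is a sum operation. Its inputs are the singletons $\eta H(x^1_{j_1},\ldots,x^n_{j_n})$, which proves (1).

By \eqref{eq:interchange}, $P(-,\ldots,-)$ preserves simultaneous composition in all variables, up to $\approx$. The morphism $g_i$ is characterized by $g_i\circ s_{X_i}\approx s_{Y_i}\circ\ang{\eta\phi^i_k}_k$. Applying $P$ to these relations gives
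\[
P(g_1,\ldots,g_n)\circ s\approx s\circ\ang{\eta H(\phi^1_{k_1},\ldots,\phi^n_{k_n})},
\]
which characterizes the morphism in (2). The constraint $P^2_b$ is the image of a binary sum operation in variable $b$. Apply $P$ to $s\circ(s_{X_b},s_{X'_b})=s_{X_b\oplus X'_b}$ in that variable and to $1\circ s_{X_i}=s_{X_i}$ in the others. This gives $P^2_b\circ(s,s)\approx s$, which is (3). Naturality of $\bigf\theta$ gives $\bigf\theta\circ s=s\circ\ang{\eta\theta}$, which is (4).
\end{proof}

\section{Two Projections}\label{sec:W}

In this section we compare $\bigf\bige$ with the identity. The multifunctor $\eta\cn\sC\to\bigf\sC$ is a lax symmetric monoidal functor $(\eta,\eta^2,\eta^0)$. It does not belong to $\permcatsu$, because $(e)$ is not the empty list. We replace it with a span.

\begin{definition}\label{def:W}
Let $\bigw\sC$ be the comma category $\bigf\sC\downarrow\eta$. Its objects are triples $(X,c,a)$ with $c\in\sC$ and $a\cn X\to\eta c$ in $\bigf\sC$. A morphism to $(X',c',a')$ is a pair $g\cn X\to X'$ and $h\cn c\to c'$ with $a'g=(\eta h)a$. Define
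\[
(X,c,a)\oplus(X',c',a')=\big(X\oplus X',\,c\oplus c',\,\eta^2\circ(a\oplus a')\big),
\]
with unit $(\ang{\,},e,\eta^0)$. Sums of morphisms and the symmetry are those of $\bigf\sC\times\sC$.
\end{definition}

These sums and symmetries are morphisms of $\bigw\sC$ by naturality of $\eta^2$ and the symmetry axiom for $\eta$. The sum is strictly associative and unital by the associativity and unity axioms for $\eta$. The other axioms are inherited from $\bigf\sC\times\sC$. So $\bigw\sC$ is a permutative category with strict projections
\[
\sC\xleftarrow{\ p\ }\bigw\sC\xrightarrow{\ q\ }\bigf\sC.
\]

\begin{lemma}\label{lem:W}
The construction $\bigw$ extends to a non-symmetric $\Cat$-multifunctor $\permcatsu\to\permcatsu$ for which $p\cn\bigw\to1$ and $q\cn\bigw\to\bigf\bige$ are $\Cat$-multinatural.
\end{lemma}
\begin{proof}
By Definition~\ref{def:W}, an operation $\ang{(X_i,c_i,a_i)}\to(X,c,a)$ is a pair of operations $\psi\cn\ang{X_i}\to X$ and $\phi\cn\ang{c_i}\to c$ such that
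\begin{equation}\label{eq:W-op}
a\circ\psi=\eta\phi\circ\ang{a_i}.
\end{equation}
Such pairs are composed and permuted componentwise. Thus the morphisms $a$ form a transformation $\alpha\cn q\to\eta p$, and it is universal in the following sense. Composition with $(q,p,\alpha)$ identifies multimaps into $\bigw\sC$ with triples $(K,H,\beta)$, where $K$ and $H$ are multimaps into $\bigf\sC$ and $\sC$, and $\beta\cn K\to\eta H$ is a transformation. It identifies transformations with pairs $\kappa\cn K\to K'$ and $\lambda\cn H\to H'$ such that $\beta'\cdot\kappa=(\eta\circ\lambda)\cdot\beta$.

For a multilinear functor $P\cn(\sC_1,\ldots,\sC_n)\to\sC$, define the multimap $\bigw P$ by
\begin{equation}\label{eq:WP}
q\circ\bigw P=\bigf P\circ\ang{q},\qquad
p\circ\bigw P=P\circ\ang{p},\qquad
\alpha\circ\bigw P=\bigf P\circ\ang{\alpha}.
\end{equation}
The last transformation has the required target by \eqref{eq:eta}. For $\theta\cn P\to P'$, define $\bigw\theta$ by the first two equations, with $\theta$ in place of $P$. The condition on this pair holds because both of its sides equal $\bigf\theta\circ\ang{\alpha}$. Since $\bigf$ preserves identities and composites, so do the defining equations. Hence $\bigw$ preserves them by uniqueness. The first two equations are the multinaturality of $q$ and $p$.

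By Lemma~\ref{lem:unital}, it remains to show that $\bigw P$ is unital. Let $v\cn\ang{\,}\to(X,c,a)$ be its value on $u$ in some variable. Since $p$, $q$, $P$, and $\bigf P$ are unital, \eqref{eq:WP} gives $v=(u,u)$. Then \eqref{eq:W-op} reads $a\circ u=\eta u$, so $a=\eta^0$. Thus $v$ is the operation $u$ of $\bigw\sC$.
\end{proof}

\section{Equivalence of Homotopy Theories}\label{sec:proof}

\begin{definition}\label{def:stable}
A strictly unital symmetric monoidal functor is a \emph{stable equivalence} if Segal's $K$-theory \cite{segal} sends it to a stable equivalence of spectra. The \emph{stable equivalences} of multicategories are the multifunctors that $\bigf$ sends to stable equivalences.
\end{definition}

We use two standard properties of stable equivalences in $\permcatsu$. They satisfy 2-out-of-3. They include the \emph{nerve equivalences}, meaning the functors that induce homotopy equivalences of classifying spaces. The latter holds because level $n$ of Segal's $\Gamma$-space for $\sC$ is naturally equivalent to $(B\sC)^n$. Recall also that natural transformations induce homotopies, so a functor with an adjoint is a nerve equivalence.

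\begin{lemma}\label{lem:steq}
Each component of $p$, $q$, and $\eta\cn1\to\bige\bigf$ is a stable equivalence.
\end{lemma}
\begin{proof}
By the definition of $\bigf\sC$, there is a bijection
\[
\bigf\sC\big(\ang{x_i},\eta c\big)\cong\sC\big(\textstyle\bigoplus_ix_i,c\big)
\]
natural in $c$. So the functor $\eta\cn\sC\to\bigf\sC$ has a left adjoint and is a nerve equivalence.

Define a functor $d\cn\sC\to\bigw\sC$ by $dc=(\eta c,c,1)$. Then $pd=1$, and the morphisms $(a,1_c)$ form a natural transformation $1\to dp$. So $p$ and $d$ are nerve equivalences. Since $qd=\eta$, so is $q$.

Let $\varepsilon_\sC\cn\bigf\sC\to\sC$ be the strict extension of the identity. It is a nerve equivalence because $\varepsilon_\sC\eta=1$. For a multicategory $\sM$, the triangle identity of the adjunction in Proposition~\ref{prop:free} reads $\varepsilon_{\bigf\sM}\circ\bigf\eta_\sM=1$. So $\bigf\eta_\sM$ is a nerve equivalence, and $\eta_\sM$ is a stable equivalence.
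\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
The functor $\bigf$ preserves stable equivalences by definition. Suppose $P$ is a stable equivalence in $\permcatsu$. By naturality of $p$ and $q$, Lemma~\ref{lem:steq}, and 2-out-of-3, so are $\bigw P$ and $\bigf\bige P$. Hence $\bige P$ is a stable equivalence. Thus $\bigf^\cO$ and $\bige^\cO$ are relative functors.

Theorem~\ref{theorem:F} and Lemma~\ref{lem:W} give natural transformations
\[
1\xrightarrow{\ \eta^\cO\ }\bige^\cO\bigf^\cO
\qquad\text{and}\qquad
1\xleftarrow{\ p^\cO\ }\bigw^\cO\xrightarrow{\ q^\cO\ }\bigf^\cO\bige^\cO.
\]
Their components lie in $\cS$ by Lemma~\ref{lem:steq}, so Proposition~\ref{prop:zigzag} applies.
\end{proof}

\begin{remark}
The same proof works for any class of morphisms in $\permcatsu$ that satisfies 2-out-of-3 and contains the nerve equivalences, together with its preimage under $\bigf$.
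\end{remark}

\section{Application to Ring Categories}\label{sec:ring}

Let $\cO$ be the terminal non-symmetric operad. Its algebras in $\Multicat$ are the monoids for the Boardman-Vogt tensor product. Its algebras in $\permcatsu$ are the ring categories of Elmendorf and Mandell, by \cite[11.2.16]{jy-III}. With morphisms of $\cO$-algebras as the morphisms of ring categories, Theorem~\ref{theorem:main} recovers the application in \cite[Section~11]{jy-alg}.

\begin{corollary}
Monoids in $\Multicat$ and small ring categories have equivalent homotopy theories with respect to stable equivalences, via $\bigf$ and $\bige$.
\end{corollary}

\end{document}
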